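\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\qH}{\mathrm{qH}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Quantum Hamming metrics and finite spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Rieffel, we determine when the distance to a
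subalgebra of a finite-dimensional $C^*$-algebra comes from a Dirac operator
on a finite-dimensional Hilbert space, and we do the same for quantum Hamming
metrics. In particular, the quantum Wasserstein distance of order one on
$M_d^{\otimes n}$, for $d,n\geq 2$, is not the Connes distance of any finite
spectral triple. Moreover, reproducing this distance to within a fixed factor
less than $\kappa_d$ requires a Hilbert space of dimension doubly exponential
in $n$. Here $\kappa_d>1$ for every $d\geq 2$, and $\kappa_d$ tends to the
optimal value $2$ as $d\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

In Connes's noncommutative geometry, a Dirac operator $D$ endows a unital
$C^*$-algebra with the seminorm $L(a)=\|[D,a]\|$, and a seminorm $L$ endows
the state space with the distance
$$ \rho_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)| : a=a^*,\ L(a)\leq 1\} $$
(see \cite{Co,MSS}). The quantum Wasserstein distance of order one,
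introduced by De Palma, Marvian, Trevisan, and Lloyd \cite{DMTL} as a quantum
counterpart of the Hamming distance, is also of the form $\rho_L$, but here
$L$ is defined through distances to subalgebras. Rieffel has developed this
construction for general tensor products under the name of quantum Hamming
metrics \cite{QHM}. He had proved in \cite{BA} that the distance to a unital
subalgebra always comes from a Dirac operator if infinite-dimensional Hilbert
spaces are allowed. In \cite[Sect.~12]{QHM} he asks whether, for
finite-dimensional algebras, a finite-dimensional Hilbert space will do, and
he suspects that in most cases it will not. We answer this question in all
cases and then measure the extent of the failure.

After setting up notation in Section~\ref{S-triples}, we show in
Section~\ref{S-exact} that the distance to a subalgebra comes from a finite
spectral triple exactly when the subalgebra is the fixed point algebra of an
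automorphism of order at most two. If only self-adjoint elements are
considered, as is enough for the metric, then up to direct sums the only
further example is the distance to the scalars, whose spectral triple goes
back to Christensen and Ivan \cite{CI} (Theorem~\ref{T-quotient}). We
obtain a similar classification for quantum Hamming metrics, which
excludes $M_d^{\otimes n}$ whenever $d,n\geq 2$ (Theorem~\ref{T-Hamming}).

The rest of the paper concerns approximation. Averaging over Weyl unitaries
gives a triple of dimension at most $2nd^{n+2}$ which reproduces the metric
on $M_d^{\otimes n}$ to within the factor $2-2d^{-2}$. We prove that for
any fixed factor below a constant $\kappa_d$ the dimension must be doubly
exponential in $n$, where $\kappa_d>1$ and
$\kappa_d\geq 2d/(d+2\sqrt{d-1})$ (Theorem~\ref{T-approx}). The proof uses
an error-correcting code to pass to the matrix amplifications of a single
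linear map on $M_d$ (Section~\ref{S-site}). This map is tested against
elements whose distance to a subalgebra drops when finite-dimensional
representations of a free group are replaced by the regular one
(Section~\ref{S-free}). Random matrices then show that only a very large map
can detect the difference (Section~\ref{S-approx}). This last step follows
the approach to non-exactness of operator spaces due to Junge and Pisier
\cite{JP} and Pisier \cite{Pi}.

\section{Quotient seminorms and finite spectral triples}\label{S-triples}

Throughout, $A$ is a finite-dimensional $C^*$-algebra with self-adjoint part
$A_{\sa}$ and centre $Z(A)$, and a subalgebra is a $C^*$-subalgebra containing
the unit. We write $e_i$ for the standard basis vectors of $\C^n$ and $e_{ij}$
for the matrix units of $M_n$. For completely positive maps and exactness
we refer to \cite{BO}.

\begin{definition}
A {\em finite spectral triple} over $A$ consists of a finite-dimensional
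Hilbert space $H$, a unital $^*$-representation $\pi$ of $A$ on $H$, and a
self-adjoint operator $D$ on $H$. Its {\em dimension} is $\dim H$, and its
seminorm is $L_D(a)=\|[D,\pi(a)]\|$. A seminorm on $A$ is {\em realizable}
if it equals some $L_D$, and {\em metrically realizable} if it agrees
with some $L_D$ on $A_{\sa}$.
\end{definition}

The seminorm of a direct sum of triples is the maximum of the seminorms of the
summands. In particular nothing would change if we required $\pi$ to be
faithful, since we may add a summand with $D=0$.

\begin{definition}
The {\em quotient seminorm} of a subalgebra $B\subset A$ is
$$ L_B(a)=\inf\{\|a-b\| : b\in B\}. $$
If $A=A_1\otimes\cdots\otimes A_n$ and $B_i$ is the subalgebra generated by
the factors other than $A_i$, then the {\em quantum Hamming seminorm}
\cite{QHM} is $L_{\qH}=\max_i L_{B_i}$.
\end{definition}

For $A=M_d^{\otimes n}$ the Lipschitz constant of \cite{DMTL} is $2L_{\qH}$.
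By slicing with states we see that the restriction of $L_{\qH}$ to a product
of some of the factors is the quantum Hamming seminorm of that product.

\begin{example}[pairs of representations]\label{E-pairs}
Let $\pi_1,\pi_2$ be unital $^*$-representations of $A$ on a
finite-dimensional Hilbert space $H$. Taking $\pi=\pi_1\oplus\pi_2$ and
$D(\xi,\eta)=\frac12(\eta,\xi)$ gives
$$ L_D(a)=\tfrac12\|\pi_1(a)-\pi_2(a)\|. $$
If $\pi_1$ and $\pi_2$ agree on $B$ then $L_D\leq L_B$.

Call $B\subset A$ {\em involutive} if $B$ is the fixed point algebra of an
automorphism $\alpha$ with $\alpha^2=\id$. Then $\frac12(a+\alpha(a))\in B$,
so that $L_B(a)=\frac12\|a-\alpha(a)\|$ and $L_B$ is realizable. Also
$L_{\C1}$ is metrically realizable (compare \cite{CI}), because for
self-adjoint $a$ both $L_{\C1}(a)$ and $\frac12\|a\otimes1-1\otimes a\|$ are
half the diameter of the spectrum of $a$.
\end{example}

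The {\em components} of an inclusion $B\subset A$ are the inclusions
$zB\subset zA$, where $z$ is a minimal projection of $B\cap Z(A)$. We have
$L_B(a)=\max_z L_{zB}(za)$, and if $L_D=L_B$ on $A_{\sa}$ then $D$ commutes
with every $\pi(z)$. Thus realizability and metric realizability can be
checked on components, and so can involutivity.

Our main obstruction is the following convex set.

\begin{notation}
We write $\Omega$ for the stadium
$$ \{(s,t)\in\R^2 : |s-\beta|\leq1 \text{ and } \beta^2+t^2\leq1
\text{ for some }\beta\in\R\}. $$
\end{notation}

\begin{proposition}\label{P-stadium}
For any finite spectral triple over $A$ and any $a_1,a_2\in A$, the set
$\{(s,t)\in\R^2 : L_D(sa_1+ta_2)\leq1\}$ is different from $\Omega$.
\end{proposition}

\begin{proof}
A matrix $X$ is a contraction if and only if
$\left(\begin{smallmatrix}1&X\\X^*&1\end{smallmatrix}\right)\geq0$. Hence the
set in question is the solution set of a linear matrix inequality, and by a
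theorem of Ramana and Goldman \cite{RG} every face of such a set is exposed.
But $(1,1)$ is an extreme point of $\Omega$, and the only supporting line
there, $t=1$, meets $\Omega$ in a segment.
\end{proof}

\section{Exact realization}\label{S-exact}

We will show that Example~\ref{E-pairs} accounts for all of the realizable
and metrically realizable quotient seminorms. The first lemma produces
stadiums.

\begin{lemma}\label{L-stadium}
Let $B\subset A$ be a subalgebra, $e,f\in B$ orthogonal projections, and
$v\in fAe$ a partial isometry. Set $p=e-v^*v$ and $w=v+v^*$.
\begin{enumerate}
\item[(i)] If $h\in A$ is a self-adjoint contraction with $hp=p$ and
$hw=-wh$, then for every $(s,t)\in\Omega$ there is a $\beta\in\R$ with
$\|sp+tw-\beta h\|\leq1$.
\item[(ii)] Suppose that $\varphi$ and $\omega$ are states on $A$ which agree
on $B$ and satisfy $\varphi(p)=1$, $\omega(v^*v)=1$, and $\omega(v^*b)=0$ for
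all $b\in B$. Then
$$ \{(s,t)\in\R^2 : L_B(sp+tw)\leq1\}=\Omega. $$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\beta$ as in the definition of $\Omega$. Since $pw=0$, the
element $sp+tw-\beta h$ is the orthogonal sum of $(s-\beta)p$ and
$tw-\beta(h-p)$. The square of the latter is
$t^2w^2+\beta^2(h-p)^2\leq1$.

For (ii), one inclusion follows from (i) with $h=e-f$. Conversely, suppose
that $y=sp+tw-b$ is a contraction for some $b\in B$, which we may take
to be self-adjoint. Set $\beta=\varphi(b)=\omega(b)$. Then
$|s-\beta|=|\varphi(y)|\leq1$. Since $\omega$ is supported on $v^*v$ and
$yv^*v=tv-bv^*v$, we also have
$$ 1\geq\omega(y^2)=t^2-2t\operatorname{Re}\omega(v^*b)+\omega(b^2)
\geq t^2+\beta^2. \qedhere $$
\end{proof}

\begin{example}[tensor products]\label{E-tensor}
Let $A=A_1\otimes A_2$ and $B=A_1\otimes1$, where $A_1$ is noncommutative and
$\dim A_2\geq3$. There are a partial isometry $c\in A_2$ and states
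$\psi,\psi'$ on $A_2$ with $\psi(c^*c)=1$, $\psi(c)=0$, and $\psi'(c^*c)=0$.
Indeed we can take $c$ to be an off-diagonal matrix unit if $A_2$ is
noncommutative, and $c=(1,-1,0,\dots,0)$ otherwise. Let $e_{ij}$ be matrix
units in a noncommutative simple summand of $A_1$ and $\sigma$ the state
with $\sigma(e_{11})=1$. Then Lemma~\ref{L-stadium}(ii) applies with
$$ e=e_{11}\otimes1,\quad f=e_{22}\otimes1,\quad v=e_{21}\otimes c,\quad
\varphi=\sigma\otimes\psi',\quad\omega=\sigma\otimes\psi. $$
\end{example}

\begin{lemma}\label{L-cases}
Suppose that $B\cap Z(A)=\C1$, that $B\neq\C1$, and that $B\subset A$ is not
involutive. Then $L_B$ is not metrically realizable.
\end{lemma}

\begin{proof}
By Proposition~\ref{P-stadium} it is enough to find data as in
Lemma~\ref{L-stadium}(ii). If $B$ is simple then $A=B\otimes A_2$, and
$\dim A_2\geq3$ because the inclusion is not involutive. This case is covered
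by Example~\ref{E-tensor}, so assume that $B$ is not simple.

Suppose first that some minimal projection $e$ of $B$ is not minimal in $A$.
Let $z$ be its central support in $B$ and set $f=1-z$. As $z\notin Z(A)$ we
have $fAz\neq0$, and as $z$ is in the span of $BeB$ it follows that
$fAe\neq0$. Choose a partial isometry $v\in fAe$ with $v^*v$ minimal in $A$.
Then $p=e-v^*v\neq0$, and we can pick states with
$\varphi(p)=\omega(v^*v)=1$. These agree on $B$ since $eBe=\C e$, and
$\omega(v^*b)=\omega(v^*fbe)=0$ for all $b\in B$.

Suppose next that every minimal projection of $B$ is minimal in $A$. Then each
simple summand of $B$ is a corner of a simple summand of $A$. Hence
$Z(A)\subset B$, so that $A$ is a matrix algebra and $B$ is a block diagonal
subalgebra. There are at least three blocks, as the inclusion is not
involutive. Take unit vectors $\xi_1,\xi_2,\xi_3$ from different blocks and
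set $\eta_\pm=(\xi_1\pm\xi_2)/\sqrt2$. Let $e$ and $f$ be the projections
onto $\C\xi_1+\C\xi_2$ and $\C\xi_3$, let $v$ be the rank-one partial isometry
sending $\eta_+$ to $\xi_3$, and let $\varphi$ and $\omega$ be the vector
states of $\eta_-$ and $\eta_+$. These have the required properties.
\end{proof}

The next lemma needs a further idea. On $M_2$ the unit ball of $L_{\C1}$ is
defined by a linear matrix inequality, and so we must use the commutator
structure.

\begin{lemma}\label{L-scalars}
If $\dim A\geq3$ then $L_{\C1}$ is not realizable.
\end{lemma}

\begin{proof}
Unless $A\cong M_2$ there is a unital copy of $\C^3$ in $A$. For $s,t\in\R$
the distance from $(s,it,-it)$ to the scalars is attained at a real scalar, by
symmetry and convexity. It is therefore at most $1$ precisely when
$(s,t)\in\Omega$, and Proposition~\ref{P-stadium} applies.

Now suppose that $A=M_2$ and $L_D=L_{\C1}$. Write $H=\C^2\otimes K$. After
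subtracting an operator which commutes with $A$ we have
$D=\sum_{j=1}^3\sigma_j\otimes D_j$, where the $\sigma_j$ are the Pauli
matrices and the $D_j$ are self-adjoint. With respect to any orthonormal
basis of $\C^2$ we can then write
$$ D=\begin{pmatrix}Z&W^*\\W&-Z\end{pmatrix},\qquad
X:=[D,e_{12}]=\begin{pmatrix}-W&2Z\\0&W\end{pmatrix}. $$
As $\|X\|=L_{\C1}(e_{12})=1$, there are unit vectors $\xi=(\xi_1,\xi_2)$ and
$\eta=(\eta_1,\eta_2)$ with $X\xi=\eta$. Since
$\|X\pm X^*\|=L_{\C1}(e_{12}\mp e_{21})\leq1$, the parallelogram law gives
$X^*\xi=0$. Setting $M(\zeta)=W-2\zeta Z-\zeta^2W^*$, these two equations
yield
$$ M(\zeta)(\xi_2+\zeta\xi_1)=\eta_2-\zeta\eta_1\qquad(\zeta\in\C). $$
If $p\in M_2$ is the projection onto $\C(1,\zeta)$ then
$$ \frac{\|M(\zeta)\|}{1+|\zeta|^2}=\|(1-p)Dp\|=L_D(p)=\frac12 . $$
Averaging over the circle $|\zeta|^2=s$, we get
$$ \|\eta_2\|^2+s\|\eta_1\|^2\leq
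\tfrac14(1+s)^2\big(\|\xi_2\|^2+s\|\xi_1\|^2\big) $$
for all $s>0$. Equality holds at $s=1$, so the derivatives agree there, that
is, $\|\eta_1\|^2=1+\|\xi_1\|^2$. Thus $\xi_1=0$ and $\|2Z\xi_2\|=1$. As
$\|2Z\|\leq\|X\|=1$, there is a unit vector $k\in K$ with $2Zk=\pm k$.
Applying the contractions $X$ and $X^*$ to $(0,k)$ and $(k,0)$,
respectively, shows that $Wk=W^*k=0$.

Consequently $D$ acts on $\C^2\otimes k$ as $\pm\frac12(e_{11}-e_{22})$. Since
the basis was arbitrary, every line through the origin in $\R^3$ contains a
joint eigenvalue of $(D_1,D_2,D_3)$ of length $\frac12$. This is impossible
when $K$ is finite-dimensional.
\end{proof}

\begin{theorem}\label{T-quotient}
Let $B$ be a subalgebra of a finite-dimensional $C^*$-algebra $A$.
\begin{enumerate}
\item[(i)] $L_B$ is metrically realizable if and only if every component
$zB\subset zA$ either is involutive or has $zB=\C z$.
\item[(ii)] $L_B$ is realizable if and only if $B\subset A$ is involutive.
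\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that there is only one component. Example~\ref{E-pairs} gives
sufficiency in both parts, and Lemma~\ref{L-cases} gives necessity in (i).
Necessity in (ii) then follows from Lemma~\ref{L-scalars}, since
$\C1\subset A$ is involutive when $\dim A\leq2$.
\end{proof}

\begin{theorem}\label{T-Hamming}
Let $A=A_1\otimes\cdots\otimes A_n$, with each $A_i$ finite-dimensional.
\begin{enumerate}
\item[(i)] $L_{\qH}$ is metrically realizable if and only if there is no pair
$i\neq j$ with $A_i$ noncommutative and $\dim A_j\geq3$.
\item[(ii)] $L_{\qH}$ is realizable if and only if $\dim A_i\leq2$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\dim A_j\leq2$ then $B_j\subset A$ is involutive. If all factors other
than $A_j$ are commutative then $B_j$ is central, and so every component has
$zB_j=\C z$. Sufficiency in both parts now follows from
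Theorem~\ref{T-quotient} by taking a direct sum over $j$. Necessity in (ii)
follows from Lemma~\ref{L-scalars} by restricting to $A_i$.

For necessity in (i) we may restrict to two factors and so place ourselves in
the setting of Example~\ref{E-tensor}. The unit ball of $L_{B_2}$ in
$\R p+\R w$ is $\Omega$. By Proposition~\ref{P-stadium} it is then
enough to check that $L_{B_1}(sp+tw)\leq1$ for $(s,t)\in\Omega$. If $A_2$ is
noncommutative then $c^2=0$, and we apply Lemma~\ref{L-stadium}(i) with
$h=1\otimes(1-2c^*c)\in B_1$. If $A_2$ is commutative then
$$ \big\|sp+tw-\tfrac s2\,1\otimes(1-c^2)\big\|=\max(|t|,|s|/2)\leq1.
\qedhere $$
\end{proof}

\section{Reduction to one site}\label{S-site}

From now on $A=M_d^{\otimes n}$ with $d,n\geq2$.

\begin{definition}
A finite spectral triple over $A$ has {\em distortion at most $\kappa$} if
$\kappa^{-1}L_{\qH}\leq L_D\leq L_{\qH}$ on $A_{\sa}$. We denote by
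$N_{d,n}(\kappa)$ the least dimension of such a triple.
\end{definition}

By duality the condition is equivalent to
$\rho_{L_{\qH}}\leq\rho_{L_D}\leq\kappa\rho_{L_{\qH}}$.
Theorem~\ref{T-Hamming} says that $N_{d,n}(1)=\infty$.

\begin{notation}
For a Hilbert space $K$ and $x\in M_d\otimes\cB(K)$ we set
$$ \Delta(x)=\inf\{\|x-1\otimes b\| : b\in\cB(K)\}. $$
\end{notation}

We want to extract from a spectral triple a linear map on $M_d$ whose matrix
amplifications approximately compute $\Delta$. To do so we hide a large matrix
algebra in the last $n-1$ sites, in such a way that these sites contribute
little to $L_{\qH}$. We use the following existence theorem for codes, due to
Knill, Laflamme, and Viola \cite{KLV}, whose proof we recall.

\begin{lemma}\label{L-code}
Let $\cV\subset M_N$ be a unital self-adjoint subspace of dimension $q$, and
let $1\leq m\leq N/q^2$ be an integer. Then there is a projection $Q\in M_N$
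of rank $m$ with $Q\cV Q=\C Q$.
\end{lemma}

\begin{proof}
Choose unit vectors $\xi_1,\dots,\xi_{mq}$ successively so that
$\xi_j\perp\cV\xi_i$ for $i<j$. The restrictions of their vector states to
$\cV$ lie in a real affine space of dimension $q-1$. By Tverberg's theorem
they can be divided into $m$ classes whose convex hulls share a point. For
each class, combine its vectors using the square roots of the convex weights
as coefficients. The resulting $m$ orthonormal vectors span the range of a
suitable $Q$.
\end{proof}

The next lemma extends operators from a code to a neighbourhood of it, with
neighbourhoods defined by error weight as in \cite{KLV,KW}.

\begin{lemma}\label{L-extend}
Let $r\in\mathbb N$ and suppose that
$m=\lfloor d^{n-1}(nd^2)^{-4r}\rfloor\geq1$. Then there are a
$^*$-homomorphism $x\mapsto\tilde x$ from $M_d\otimes M_m$ to $A$ and an
element $0\leq\chi\leq\tilde1$ of $A$ commuting with its image such that
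$$ \Delta(x)\leq L_{\qH}(\chi^l\tilde x)\leq\Delta(x)+\frac{2l}{r}\|x\| $$
for all $x\in M_d\otimes M_m$ and integers $l\geq1$.
\end{lemma}

\begin{proof}
Let $K=(\C^d)^{\otimes(n-1)}$ be the Hilbert space of the sites $2,\dots,n$,
and let $\cV_s\subset\cB(K)$ be the span of the operators acting on at most $s$
sites. Then $\dim\cV_{2r}\leq(nd^2)^{2r}$, so Lemma~\ref{L-code} gives an
$m$-dimensional subspace $K_0\subset K$ to which every element of
$\cV_{2r}$ compresses as a scalar. Let $K_s$ be the span of $\cV_sK_0$ and
$Q_s$ the projection onto it. For $v,v'\in\cV_r$ and $\xi,\xi'\in K_0$ the
inner product $\langle v\xi,v'\xi'\rangle$ is $\langle\xi,\xi'\rangle$ times
a scalar depending only on $v$ and $v'$. Hence
$$ \tilde y\,v\xi=vy\xi\qquad(v\in\cV_r,\ \xi\in K_0) $$
defines a unital $^*$-representation of $M_m=\cB(K_0)$ on $K_r$, which we
extend by zero on $K_r^\perp$. Each $\tilde y$ commutes with
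$Q_0,\dots,Q_r$, and $[u,\tilde y]Q_{r-1}=0$ for $u\in\cV_1$. We tensor this
representation with the identity map on the first site and set
$$ \chi=\frac1r\sum_{s=0}^{r-1}Q_s , $$
identifying $\cB(K)$ with $B_1$.

We have $L_{B_1}(\chi^l\tilde x)=\Delta(x)$. One inequality holds because
$\chi^l\tilde y\in B_1$ for $y\in M_m$, and the other follows by compressing
to $\C^d\otimes K_0$. Now let $u$ be a unitary on a site $j\geq2$. Both
$u$ and $u^*$ map $K_s$ into $K_{s+1}$. Thus, with $E_s=Q_s-Q_{s-1}$ and
$Q_{-1}=0$,
$$ [u,\chi]=\frac1r\sum_{s=0}^{r-1}(E_{s+1}uE_s-E_suE_{s+1}), $$
which has norm at most $2/r$. Since $[u,\tilde x]\chi=0$ we obtain
$\|[u,\tilde x\chi^l]\|\leq2l\|x\|/r$. The average of
$u\chi^l\tilde xu^*$ over all such $u$ lies in $B_j$, and so
$L_{B_j}(\chi^l\tilde x)\leq2l\|x\|/r$.
\end{proof}

\begin{proposition}\label{P-site}
Let $r$ and $m$ be as in Lemma~\ref{L-extend}, and let $(H,\pi,D)$ have
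distortion at most $\kappa$. Then there are an integer $k\leq(\dim H)/m$ and a
linear map $T:M_d\to M_k$ such that
$$ \kappa^{-1}\Delta(x)-\frac{22}{r}\|x\|\leq\|(T\otimes\id)(x)\|
\leq\Delta(x)+\frac{22}{r}\|x\| $$
for all $m'\leq m$ and all self-adjoint $x\in M_d\otimes M_{m'}$.
\end{proposition}

\begin{proof}
Padding with zeros changes none of these quantities, so we may take $m'=m$.
We suppress $\pi$ and write $\delta(a)=[D,a]$. Taking real and imaginary parts
gives $\|\delta(a)\|\leq2L_{\qH}(a)$ for all $a\in A$. Hence
$\|\delta(\chi\tilde u)\|\leq4/r$ for every unitary $u\in1\otimes M_m$. If $v$
is another such unitary, the Leibniz rule applied to
$(\chi\tilde u)(\chi\tilde x)(\chi\tilde v)$ gives
\begin{equation}\label{E-Leibniz}
\|\delta(\chi^3\tilde u\tilde x\tilde v)
-\tilde u\chi\,\delta(\chi\tilde x)\,\chi\tilde v\|\leq\frac8r\|x\| .
\end{equation}
Using normalized Haar measure on the unitary group of $M_m$, define
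$$ S(x)=\iint\tilde u^*\delta(\chi^3\tilde u\tilde x\tilde v)\tilde v^*\,du\,dv. $$
By \eqref{E-Leibniz}, both $S(x)$ and $\delta(\chi^3\tilde x)$ are within
$8\|x\|/r$ of $\chi\delta(\chi\tilde x)\chi$. Thus
$\|S(x)-\delta(\chi^3\tilde x)\|\leq16\|x\|/r$, and Lemma~\ref{L-extend} with
$l=3$ shows that $\|S(x)\|$ satisfies the stated inequalities.

Finally, write $\tilde1H=\C^k\otimes\C^m$, with $M_m$ acting on the second
factor. The map $S$ takes values in $\cB(\tilde1H)$, and by invariance of Haar
measure it is an $M_m$-bimodule map. So $S(a\otimes1)$ commutes with
$1\otimes M_m$ for each $a\in M_d$, and $S$ has the form $T\otimes\id$.
\end{proof}

\section{Best approximation and free groups}\label{S-free}

We next construct the elements on which $T$ will be tested. They exploit the
fact that a good approximant may exist in $\cB(K)$ without having any
finite-dimensional counterpart. A related phenomenon underlies Kavruk's
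characterization of the weak expectation property by Riesz interpolation
\cite{Kav}.

Let $\F_d$ be the free group on $\gamma_1,\dots,\gamma_d$ and $\lambda$ its
left regular representation.

\begin{definition}\label{D-x}
Let $\rho$ be a unitary representation of $\F_d$ on $H_\rho$, and set
$u_i=\rho(\gamma_i)$. We define a Hilbert space $K$, a self-adjoint unitary
$J$ on $K$, and maps $W_1,W_2:K\to\C^d\otimes\C^d\otimes K$ as follows. If
$d\geq3$ then $K=H_\rho$, $J=1$, and, with indices taken modulo $d$,
$$ W_1\xi=\frac1{\sqrt d}\sum_i e_i\otimes e_i\otimes\xi,\qquad
W_2\xi=\frac1{\sqrt d}\sum_i e_{i+1}\otimes e_i\otimes u_i\xi . $$
If $d=2$ then $K=H_\rho\oplus H_\rho$, $J=\diag(1,-1)$, and
\begin{align*}
W_1\xi&=\tfrac1{\sqrt{10}}(e_1\otimes e_1\otimes g_-\xi
+e_2\otimes e_2\otimes g_+\xi),\\
W_2\xi&=\tfrac1{\sqrt2}(e_2\otimes e_1\otimes\xi+e_1\otimes e_2\otimes U\xi),
\end{align*}
where $g_\pm=\left(\begin{smallmatrix}2&\pm1\\\pm1&2\end{smallmatrix}\right)$
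and $U=\diag(u_1,u_2)$. In both cases we set
$$ x(\rho)=W_1JW_1^*-W_2JW_2^*\in M_d\otimes\cB(\C^d\otimes K). $$
\end{definition}

The maps $W_1$ and $W_2$ are isometries (note that $g_-^2+g_+^2=10$) with
orthogonal ranges. Hence $x(\rho)$ is a difference $P_+-P_-$ of two orthogonal
projections. It can be written as a finite sum
\begin{equation}\label{E-Fourier}
x(\rho)=\sum_{\gamma}x_\gamma\otimes\rho(\gamma),
\end{equation}
where the coefficients $x_\gamma\in M_d\otimes M_\ell$ do not depend on
$\rho$. Here $\ell=d$ for $d\geq3$ and $\ell=4$ for $d=2$. The $x_\gamma$ are
contractions, being the Fourier coefficients of $x(\lambda)$.

\begin{proposition}\label{P-finite}
If $\rho$ is finite-dimensional then $\Delta(x(\rho))=1$.
\end{proposition}

\begin{proof}
Write $x=x(\rho)$. If $d\geq3$ then $W_1W_1^*$ and $W_2W_2^*$ have the same
partial trace $d^{-1}1$ over the first factor, and we set $y=x$. If $d=2$
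then $g_\pm Jg_\pm=3J$ and $UJU^*=J$, so the partial traces of $W_1JW_1^*$
and $W_2JW_2^*$ are $\frac3{10}1\otimes J$ and $\frac12 1\otimes J$, and we
set $y=5W_1JW_1^*-3W_2JW_2^*$. In either case $y$ is nonzero, has zero partial
trace, and satisfies $xy=|y|$. For every $b$ we therefore have
$$ \Tr|y|=\Tr((x-1\otimes b)y)\leq\|x-1\otimes b\|\Tr|y| . $$
Thus $1\leq\Delta(x)\leq\|x\|=1$.
\end{proof}

\begin{lemma}\label{L-angle}
Let $P$ and $Q$ be projections with $P\neq0$ and
$\|(1-Q)P\|\leq\sin\theta$, where $0\leq\theta\leq\pi/4$. Then
$$ P-\tfrac12(\cos2\theta)(2Q-1)\leq\tfrac12(1+\sin2\theta). $$
\end{lemma}

\begin{proof}
Given a unit vector $\xi$, take a unit vector $\zeta$ in the range of $P$ with
$\|P\xi\|=|\langle\xi,\zeta\rangle|$. Write $\|Q\xi\|=\cos\alpha$ and
$\|Q\zeta\|=\cos\beta$ with $\alpha\in[0,\pi/2]$ and $\beta\in[0,\theta]$.
Then $\|P\xi\|\leq\cos(\alpha-\beta)$, so the quadratic form of the left side
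at $\xi$ is at most
$$ \tfrac12+\tfrac12\big(\cos(2\alpha-2\beta)-\cos2\theta\cos2\alpha\big)
\leq\tfrac12+\tfrac12|e^{2i\beta}-\cos2\theta|
\leq\tfrac12+\tfrac12\sin2\theta . \qedhere $$
\end{proof}

\begin{notation}
We set $\kappa_d=\Delta(x(\lambda))^{-1}$.
\end{notation}

\begin{proposition}\label{P-regular}
For every $d\geq2$ we have $\kappa_d>1$ and
$\kappa_d\geq2d/(d+2\sqrt{d-1})$.
\end{proposition}

\begin{proof}
Let $q_i$ be the projection of $\ell^2(\F_d)$ onto the span of the reduced
words beginning with $\gamma_i$. Then $1-u_i^*q_iu_i$ is the projection
corresponding to the words beginning with $\gamma_i^{-1}$.

Suppose that $d\geq3$, and set $Q=1\otimes\sum_ie_{ii}\otimes q_i$. Then
$$ W_1^*QW_1=\frac1d\sum_iq_i\leq\frac1d,\qquad
W_2^*(1-Q)W_2=\frac1d\sum_i(1-u_i^*q_iu_i)\leq\frac1d . $$
We apply Lemma~\ref{L-angle} with $\sin^2\theta=1/d$ to the pairs
$(P_+,1-Q)$ and $(P_-,Q)$. As $-P_-\leq x(\lambda)\leq P_+$, this gives
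$$ \big\|x(\lambda)-\tfrac12(\cos2\theta)(1-2Q)\big\|
\leq\frac12+\frac{\sqrt{d-1}}{d}<1, $$
which proves both assertions.

For $d=2$ we need only show that $\Delta(x(\lambda))<1$. The operator
$r_i=u_i^*q_iu_i-q_i$ is the projection corresponding to the words which begin
with neither $\gamma_i$ nor $\gamma_i^{-1}$, and so $r_1+r_2\geq1$. Set
$c=\frac58(r_1-r_2)$ and
$$ b_2=\begin{pmatrix}-q_1&0\\0&q_2\end{pmatrix},\qquad
b_1=-U^*b_2U+\begin{pmatrix}-\frac14&c\\c&\frac14\end{pmatrix}, $$
and let $b=1\otimes(e_{11}\otimes b_1+e_{22}\otimes b_2)$. Then
$W_1^*bW_2=0$, and $W_2^*bW_2=\frac12(b_1+U^*b_2U)$ has diagonal entries
$-\frac18$ and $\frac18$. The diagonal entries of $b_1+b_2$ are
$s_1=r_1-\frac14$ and $s_2=\frac14-r_2$. Those of
$10W_1^*bW_1=g_-b_1g_-+g_+b_2g_+$ are therefore
$$ 4s_1+s_2-4c=\tfrac32(s_1-s_2),\qquad s_1+4s_2-4c=-\tfrac32(s_1-s_2), $$
and $s_1-s_2\geq\frac12$. The range of $P_+$ is
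$W_1(H_\lambda\oplus0)+W_2(0\oplus H_\lambda)$, and that of $P_-$ is obtained
by exchanging the two summands of $K$. With $\eta=3/40$ we conclude that
$$ P_+bP_+\geq\eta P_+,\qquad P_-bP_-\leq-\eta P_- . $$
Let $\xi$ be a unit vector and $s=\|(1-P_+)\xi\|$. Then
$\langle b\xi,\xi\rangle\geq\eta-Cs$ with $C=\eta+3\|b\|$, so that for $t>0$
$$ \langle(x(\lambda)-tb)\xi,\xi\rangle\leq1-s^2-t\eta+Cts
\leq1-t\eta+\tfrac14C^2t^2 . $$
The same bound holds for $tb-x(\lambda)$, using $P_-$. Hence
$\|x(\lambda)-tb\|<1$ for small $t>0$.
\end{proof}

\section{Approximate realization}\label{S-approx}

We now estimate $N_{d,n}(\kappa)$, starting with the upper bounds. The first
of these is a version of the estimate for the Lipschitz constant by
depolarization in \cite{DMTL}, and the second is a finite form of Rieffel's
construction in \cite{BA}.

\begin{proposition}\label{P-upper}
If $\kappa\geq2-2d^{-2}$ then $N_{d,n}(\kappa)\leq2nd^{n+2}$. For every
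$\kappa>1$ there is a constant $C$, depending only on $\kappa$, such that
$N_{d,n}(\kappa)\leq\exp(Cd^{2n})$.
\end{proposition}

\begin{proof}
The average of $uau^*$ over the $d^2$ Weyl unitaries $u$ on the site $i$ lies
in $B_i$. One of these unitaries is $1$, and so
$$ L_{B_i}(a)\leq(1-d^{-2})\max_u\|a-uau^*\| . $$
The first assertion follows by summing, over $i$ and $u$, the triples of
Example~\ref{E-pairs} for the pairs $(\id,\operatorname{Ad}u)$.

Next let $a\in A_{\sa}$ satisfy $L_{\qH}(a)=L_{B_i}(a)=1$. The Hahn--Banach
theorem and the Jordan decomposition give states $\omega_\pm$ which agree on
$B_i$ and satisfy $\omega_+(a)-\omega_-(a)=2$. In the representation $\pi$ of
$A$ on the first factor of $\C^{d^n}\otimes\C^{d^n}$ they are the vector
states of some $\xi_\pm$, and there is a unitary $V\in\pi(B_i)'$ with
$V\xi_+=\xi_-$. The pair $(\pi,V^*\pi(\cdot)V)$ gives a triple of dimension
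$2d^{2n}$ with $L_D\leq L_{\qH}$ and $L_D(a)=1$. Set
$\epsilon=1-\kappa^{-1}$. The unit sphere of $(A_{\sa}/\R1,L_{\qH})$ has an
$\epsilon$-net with at most $(3/\epsilon)^{d^{2n}}$ elements, and the direct
sum of the corresponding triples has distortion at most $\kappa$.
\end{proof}

For the lower bound we need strong convergence of random matrices with
coefficients of exponential size. Such estimates were proved by Haagerup and
Thorbj{\o}rnsen in degree one \cite{HT} and by Chen, Garza-Vargas, and van
Handel for arbitrary polynomials \cite{CGH}. We give a short proof of the
form that we use. It is similar in spirit to the path-recording method of Ma
and Huang \cite{MH}.

\begin{lemma}\label{L-random}
Let $S\subset\F_d$ be finite and $\epsilon>0$. There is a $c>0$ such that the
following holds for all sufficiently large $m$. If $k\leq e^{cm}$ and
$t_\gamma\in M_k$ for $\gamma\in S$ are contractions, then there is a unitary
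representation $\rho$ of $\F_d$ on $\C^m$ with
$$ \Big\|\sum_{\gamma\in S}t_\gamma\otimes\rho(\gamma)\Big\|\leq
\Big\|\sum_{\gamma\in S}t_\gamma\otimes\lambda(\gamma)\Big\|+\epsilon . $$
\end{lemma}

\begin{proof}
Let $l_1,\dots,l_d$ be the left creation operators on the full Fock space over
$\C^d$. The elements $s_i=l_i+l_i^*$ are free and semicircular for the vacuum
state, which is a faithful trace on the $C^*$-algebra they generate
\cite{VDN}. Let $h:\R\to\mathbb T$ be a continuous function carrying the
semicircle law to Haar measure. Then $\lambda(\gamma_i)\mapsto h(s_i)$
extends to an embedding of $C^*_r(\F_d)$.

Let $G_1,\dots,G_d$ be independent $m\times m$ GUE matrices with entries of
variance $1/m$, and set $\rho(\gamma_i)=h(G_i)$. With probability tending to
one, $\|G_i\|\leq3$ for all $i$. Approximating $h$ by polynomials, we find
noncommutative polynomials $f_\gamma$, of degree at most some $q\geq1$ and
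depending only on $S$ and $\epsilon$, such that
$$ \sum_{\gamma\in S}\|f_\gamma(X)-\gamma(h(X_1),\dots,h(X_d))\|\leq\epsilon/4 $$
for every tuple $X$ of self-adjoint operators of norm at most $3$. Set
$$ Y=\sum t_\gamma\otimes f_\gamma(G),\qquad
M=\Big\|\sum t_\gamma\otimes f_\gamma(s)\Big\| . $$
It suffices to show that $\|Y\|\leq M+\epsilon/2$ with probability at least
$1/2$.

We realize the Gaussian variables on the symmetric Fock space
$\cF=\bigoplus_{p\geq0}\cF_p$ over $\C^m\otimes\C^d\otimes\C^m$, with creation
operators $a^*_{\alpha i\beta}$. Thus
$$ G_i=R_i+R_i^*,\qquad
R_i=m^{-1/2}\sum_{\alpha,\beta}e_{\alpha\beta}\otimes a^*_{\alpha i\beta}, $$
and expectation is given by the vacuum state. We call $p$ the level. Let
$R=[R_1,\dots,R_d]$, a row operator from $\C^d\otimes\C^m\otimes\cF$ to
$\C^m\otimes\cF$ defined on vectors of finite level. By the commutation
relations, the entry of $R^*R-1$ at $((i,\beta),(j,\beta'))$ is
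$$ \frac1m\sum_\alpha a^*_{\alpha j\beta'}a_{\alpha i\beta} . $$
On level $p$ this says that $m(R^*R-1)$ is the restriction of a sum of $p$
flips, each of which exchanges the outer copy of $\C^d\otimes\C^m$ with the
copy belonging to one particle. So $R^*R-1$ has norm at most $p/m$ there.

Fix $\eta\in(0,1)$ and set $p_0=\lfloor\eta m\rfloor$. On the levels
$p\leq p_0$ the operator $V=R(R^*R)^{-1/2}$ is an isometry which raises the
level by one and is within $\eta$ of $R$. Extend it to an isometry
$V=[V_1,\dots,V_d]$ on the whole space by mapping the sum of the levels above
$p_0$ isometrically into the sum of the levels above $p_0+1$. Set
$X_i=V_i+V_i^*$. On the levels $p\leq p_0$, both $G_i$ and $X_i$ change the
level by one, and they differ by at most $2\eta$ in norm. The $V_i$ are
isometries with orthogonal ranges, so the universal property of the
Cuntz--Toeplitz algebra $C^*(l_1,\dots,l_d)$ (see \cite[Sect.~4.6]{BO}) gives
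$\|\sum t_\gamma\otimes f_\gamma(X)\|\leq M$.

Now replace $G$ by $X$ one factor at a time in each monomial. If $\eta$ is
small enough, depending only on the $f_\gamma$, it follows that $Y$ and $Y^*$
have norm at most $M+\epsilon/4$ on the sum of the levels $p\leq p_0-q$. Each
of them raises the level by at most $q$. With $\nu=\lfloor p_0/(2q)\rfloor$ we
thus get
$$ \mathbb E\,\|Y\|^{2\nu}\leq\mathbb E\Tr(Y^*Y)^\nu\leq km(M+\epsilon/4)^{2\nu}. $$
As $M\leq|S|+\epsilon$, Markov's inequality shows that for large $m$ the
probability that $\|Y\|>M+\epsilon/2$ is at most $kme^{-2cm}$, for some $c>0$
depending only on $S$ and $\epsilon$. This is less than $1/2$ when
$k\leq e^{cm}$ and $m$ is large.
\end{proof}

\begin{theorem}\label{T-approx}
Let $d\geq2$ and $1<\kappa<\kappa_d$. Then there is a constant $C$ such that
$$ \exp\big(d^n/n^C\big)\leq N_{d,n}(\kappa)\leq\exp\big(Cd^{2n}\big) $$
for all sufficiently large $n$.
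\end{theorem}

\begin{proof}
The upper bound is in Proposition~\ref{P-upper}. For the lower bound choose
$\epsilon>0$ with $4\epsilon<\kappa^{-1}-\kappa_d^{-1}$ and an integer
$r\geq22/\epsilon$. Let $\mathcal H=\C^\ell\otimes\ell^2(\F_d)$, with $\ell$
as in \eqref{E-Fourier}. Since $M_\ell\otimes C^*_r(\F_d)$ is exact, its
inclusion into $\cB(\mathcal H)$ is nuclear. Using Arveson's extension
theorem, we can therefore fix an $m_0$ and unital completely positive maps
$\varphi:\cB(\mathcal H)\to M_{m_0}$ and $\psi:M_{m_0}\to\cB(\mathcal H)$ with
$$ \|(\id\otimes\psi\varphi)(x(\lambda))-x(\lambda)\|\leq\epsilon/(4d^2). $$
The self-adjoint contraction $x_0=(\id\otimes\varphi)(x(\lambda))$ satisfies
$\Delta(x_0)\leq\Delta(x(\lambda))=\kappa_d^{-1}$.

Let $n$ be large enough that
$m=\lfloor d^{n-1}(nd^2)^{-4r}\rfloor\geq\max(m_0,\ell)$. Given a triple
$(H,\pi,D)$ of distortion at most $\kappa$, take $T:M_d\to M_k$ as in
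Proposition~\ref{P-site}. Then $\|T(a)\|\leq2\|a\|$ for self-adjoint $a$,
whence $\|T\|_{cb}\leq\sum_{i,j}\|T(e_{ij})\|\leq4d^2$. It follows that
$$ \|(T\otimes\id)(x(\lambda))\|\leq\|(T\otimes\id)(x_0)\|+\epsilon
\leq\kappa_d^{-1}+2\epsilon . $$

Let $c$ be the constant given by Lemma~\ref{L-random} for the set of group
elements appearing in \eqref{E-Fourier} and the tolerance $\epsilon/(4d^2)$.
Set $m'=\lfloor m/\ell\rfloor$, and suppose that $k\ell\leq e^{cm'}$. For large
$n$ we can apply the lemma to the contractions
$(4d^2)^{-1}(T\otimes\id)(x_\gamma)\in M_{k\ell}$. This yields a
representation $\rho$ on $\C^{m'}$ with
$$ \|(T\otimes\id)(x(\rho))\|\leq\kappa_d^{-1}+3\epsilon . $$
On the other hand $x(\rho)\in M_d\otimes M_{\ell m'}$ and $\ell m'\leq m$, so
by Propositions~\ref{P-site} and \ref{P-finite} the left side is at least
$\kappa^{-1}-\epsilon$. This contradicts the choice of $\epsilon$. Hence
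$\dim H\geq km\geq k\ell>e^{cm'}$, and $cm'\geq d^n/n^{4r+1}$ for large $n$.
\end{proof}

Combining Theorem~\ref{T-approx} with Propositions~\ref{P-regular} and
\ref{P-upper}, we see that $2$ is the exact threshold for large $d$.
Distortion $2$ is always attained in dimension at most $2nd^{n+2}$, whereas
any fixed distortion below $2$ forces doubly exponential growth in $n$ once
$d$ is large enough. For a fixed $d$ our bounds determine neither the
threshold nor the precise exponent.

\begin{question}
For a given $d$, what is the supremum of the $\kappa$ for which
$N_{d,n}(\kappa)$ is doubly exponential in $n$? For $1<\kappa<\kappa_d$, is
$\log N_{d,n}(\kappa)=d^{(2+o(1))n}$?
\end{question}

\end{document}
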